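\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\f}{\frac{n}{2}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\st}{\stackrel{\text{def}}{=}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}

\numberwithin{equation}{section}

\title[A short proof of Juhl's formulas]{A short proof of Juhl's formulas
for GJMS-operators and $Q$-curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Juhl showed that certain universal sums of compositions of GJMS-operators
have order at most two, identified them in terms of Poincar\'e-Einstein
metrics, and expressed the GJMS-operators through them. We derive these
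results from the partial fraction expansions of one sequence of
operator-valued rational functions. The combinatorial summation identities
of the earlier proofs are not needed. The same argument gives the explicit
and the recursive formula for $Q$-curvatures.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and statement of the main results}\label{intro}

Let $(M,g)$ be a Riemannian manifold of dimension $n \ge 3$. The
GJMS-operators $P_{2N} = \Delta^N + \cdots$ are the conformally covariant
powers of the Laplacian found by Graham, Jenne, Mason and Sparling
\cite{GJMS}.\footnote{Our sign convention is $\Delta = -\delta d$, where
$\delta$ is the formal adjoint of $d$ with respect to $g$.} The first two
are the Yamabe operator and the Paneitz operator. Juhl \cite{J-ex}
discovered that the whole sequence is built, by a rule independent of $n$,
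from the Taylor coefficients of one family of second-order operators. The
purpose of this paper is to give a short proof of his theorem.

We first fix the geometric notation. By Fefferman and Graham
\cite{FG-book}, there is a family of metrics $g_r$, smooth in $r^2$ and
with $g_0 = g$, such that
$$
g_+ = r^{-2}(dr^2 + g_r)
$$
solves $\Ric(g_+) + n g_+ = 0$ asymptotically. The error is $O(r^\infty)$
for odd $n$. For even $n$ it is $O(r^{n-2})$, and the tangential trace of
its coefficient of $r^{n-2}$ vanishes. If $g$ is locally conformally flat,
we use the exact solution $g_r = g - r^2 \Rho + r^4 \Rho^2/4$, where $\Rho$
is the Schouten tensor. We call an integer $N \ge 1$ \emph{admissible} if
$n$ is odd, or $2N \le n$, or $g$ is locally conformally flat. The ambient
metric of $g$ is
\begin{equation}\label{ambient}
\tilde{g} = 2\rho \, dt^2 + 2t \, dt \, d\rho + t^2 g_r, \qquad
\rho = -r^2/2, \quad t > 0.
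\end{equation}
Let $\tilde{\Delta}$ be its Laplacian. For admissible $N$, the
GJMS-operator is defined by
\begin{equation}\label{P-def}
P_{2N}(f) = \tilde{\Delta}^N \big(t^{N-\f} \tilde{f}\big)
\big|_{t=1,\,\rho=0},
\end{equation}
where $\tilde{f}$ is any smooth extension of $f \in C^\infty(M)$ which does
not depend on $t$ (see \cite{GJMS} and \cite[Section 1]{FG-J}). We also put
$$
w = (\det g_r / \det g)^{1/4} = 1 + w_2 r^2 + w_4 r^4 + \cdots
$$
and consider the family of second-order operators
\begin{equation}\label{D-def}
\D(r) \st -\delta(g_r^{-1} d)
- r^{-2} \left( \Delta_{g_+}(\log w) - |d \log w|^2_{g_+} \right)
\end{equation}
on $M$. In the first term, $g_r$ acts on one-forms by means of $g$. The
second term acts by multiplication.

Next, we fix the combinatorial notation. A composition of $N$ is a sequence
$I = (I_1,\dots,I_\ell)$ of positive integers with sum $|I| = N$. We always
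write $\ell$ for its length and
$$
\sigma_j = I_1 + \cdots + I_j, \qquad \sigma_0 = 0
$$
for its partial sums. Juhl's coefficients are
\begin{equation}\label{m-def}
m_I = (-1)^{\ell-1} N!\,(N\!-\!1)! \prod_{j=1}^\ell
\frac{1}{I_j!\,(I_j\!-\!1)!} \prod_{j=1}^{\ell-1} \frac{1}{I_j + I_{j+1}}
\end{equation}
and\footnote{In \cite{J-ex}, $n_I$ is introduced as $\prod_j
\binom{\sigma_j-1}{I_j-1} \binom{N-\sigma_{j-1}-1}{I_j-1}$. The $j$-th
factor equals $\frac{1}{(I_j-1)!^2} \frac{(\sigma_j-1)!}{\sigma_{j-1}!}
\frac{(N-\sigma_{j-1}-1)!}{(N-\sigma_j)!}$, so this product telescopes to
\eqref{n-def}.}
\begin{equation}\label{n-def}
n_I = (N\!-\!1)!^2 \prod_{j=1}^\ell \frac{1}{(I_j\!-\!1)!^2}
\prod_{j=1}^{\ell-1} \frac{1}{\sigma_j (N-\sigma_j)}.
\end{equation}
With $P_{2I} = P_{2I_1} \cdots P_{2I_\ell}$, let
\begin{equation}\label{M-def}
\M_{2N} \st \sum_{|I|=N} m_I P_{2I} \qquad \text{and} \qquad
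\M_{2I} = \M_{2I_1} \cdots \M_{2I_\ell}.
\end{equation}

The main result is the following.

\begin{thm}[{\cite[Theorem 1.1]{J-ex}}]\label{main-P}
For all admissible $N$,
\begin{equation}\label{P-ex}
P_{2N} = \sum_{|I|=N} n_I \M_{2I}.
\end{equation}
Moreover,
\begin{equation}\label{M-GF}
\sum_{N \ge 1} \frac{\M_{2N}}{(N\!-\!1)!^2}
\left(\frac{r^2}{4}\right)^{N-1} = \D(r),
\end{equation}
in the sense that the coefficients of $r^{2N-2}$ agree for all admissible
$N$. In particular, $\M_{2N}$ has order at most two.
\end{thm}

Its companion concerns Branson's $Q$-curvatures \cite{B}. For $2N \ne n$,
these are defined by
\begin{equation}\label{Q-def}
P_{2N}(1) = (-1)^N \left(\f - N\right) Q_{2N}.
\end{equation}
The critical $Q$-curvature is defined by continuation in the dimension. By
a theorem of Fefferman and Hirachi \cite{FH}, it is given by
\begin{equation}\label{Q-crit}
(-1)^{\f} Q_n = -\tilde{\Delta}^{\f}(\log t)\big|_{t=1,\,\rho=0}.
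\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{J-ex}, \cite{J-rec}}]\label{main-Q}
For all admissible $N$,
\begin{equation}\label{Q-ex}
(-1)^N Q_{2N} = \sum_{|I|+a=N} n_{(I,a)} \, a!\,(a\!-\!1)!\, 2^{2a}
\M_{2I}(w_{2a})
\end{equation}
and
\begin{equation}\label{Q-rec}
\sum_{|I|+a=N} m_{(I,a)} (-1)^a P_{2I}(Q_{2a})
= N!\,(N\!-\!1)!\, 2^{2N} w_{2N}.
\end{equation}
In both sums, $a \ge 1$ and $I$ may be empty.
\end{thm}

We now describe the earlier proofs. Juhl's proof rests on two systems of
factorization identities for residue families, on a Poincar\'e-Einstein
metric for $dr^2 + g_r$, and on \eqref{Q-rec}. It also uses a summation
lemma of Krattenthaler \cite[Section 2]{J-ex}, which shows that
\eqref{M-def} and \eqref{P-ex} are inverse to each other.

The closest earlier work, and the simplest complete proof known to us, is
that of Fefferman and Graham \cite{FG-J}. It has three steps.
\begin{enumerate}
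\item Conjugating $\tilde{\Delta}$ by $w$ makes the family $\D(r)$ appear.
\item The $N$-th power of the conjugated operator is expanded. The
coefficients are identified with the $n_I$ by solving a chain of
inhomogeneous hypergeometric differential equations
\cite[Section 3]{FG-J}.
\item The result is inverted by Krattenthaler's lemma. A second, more
complicated inversion gives \eqref{Q-rec} \cite[Section 4]{FG-J}.
\end{enumerate}
Chern and Yan \cite{CY} later obtained a generalization of step (2) by
hypergeometric summation.

We keep step (1), which is a short calculation. Steps (2) and (3) are
replaced by two observations about rational functions $R_N(\lambda)$ formed
from the Taylor coefficients of $\D(r)$. First, the fact that
\eqref{P-def} does not depend on the extension $\tilde{f}$ is precisely the
recursion which defines these functions. This produces the numbers $n_I$.
Second, $R_N(\lambda)$ is the sum of its polar parts. This produces the
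numbers $m_I$. In both cases the coefficients arise directly as products,
and there is no sum to evaluate. The proofs use nothing beyond the
definitions above and, for the critical $Q$-curvature, formula
\eqref{Q-crit}.

Both observations have precedents. That GJMS-operators are obstructions in
a second-order recursion goes back to \cite{GJMS}, and their description as
residues is due to Graham and Zworski \cite{GZ}. Our formula \eqref{P-res}
is a version of these facts. The residue formula \eqref{factor} is an
algebraic form of a factorization identity of Juhl
\cite[Theorem 6.11.18]{J-book}. In \cite{J-rec}, Juhl already used such
identities to determine a polynomial and then read off its leading
coefficient; the expression \eqref{R-p} corresponds to his polynomials
$\pi_{2N}(\lambda)$. Sums of the form \eqref{R-H} occur in
\cite[Corollary 3.2]{CY}. Finally, Section \ref{IF} is a formal,
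non-commutative version of an idea from Gasymov's inverse spectral theory
\cite{Gas} (see Section \ref{scatter}). What we add is the remark that the
equality of \eqref{R-H} and \eqref{R-p} takes only a few lines to prove and
accounts for all of the combinatorics in Theorems \ref{main-P} and
\ref{main-Q}.

The material is arranged in four further sections. Section \ref{IF} is
purely algebraic and treats the functions $R_N(\lambda)$. Section
\ref{GJMS} relates them to the ambient Laplacian and proves Theorem
\ref{main-P}. Theorem \ref{main-Q} is proved in Section \ref{Q}. Section
\ref{further} contains a low-order example and some comments, including the
answer to a question raised in \cite{J-ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The families $R_N(\lambda)$ and the inversion formula}\label{IF}

Let $H_1, H_2, \dots$ be any elements of an associative real algebra with
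unit. We define rational functions of $\lambda$ with values in this algebra
by $R_0 = 1$ and
\begin{equation}\label{R-rec}
k(\lambda-k) R_k(\lambda) = \sum_{j=1}^k R_{k-j}(\lambda) H_j,
\qquad k \ge 1.
\end{equation}
Writing $H_I = H_{I_1} \cdots H_{I_\ell}$, we obtain by iteration
\begin{equation}\label{R-H}
R_N(\lambda) = \sum_{|I|=N}
\frac{H_I}{\prod_{j=1}^\ell \sigma_j (\lambda - \sigma_j)}.
\end{equation}
The partial sums of a composition are distinct. Hence, for $N \ge 1$, the
function $R_N$ has at most simple poles at $1,\dots,N$, is regular
elsewhere, and vanishes at infinity. We set
\begin{equation}\label{p-def}
p_N \st \Res_{\lambda=N} R_N(\lambda) = \frac{1}{N} \sum_{|I|=N}
\frac{H_I}{\prod_{j=1}^{\ell-1} \sigma_j (N - \sigma_j)}
\end{equation}
and $p_I = p_{I_1} \cdots p_{I_\ell}$.

\begin{prop}[\textbf{Inversion formula}]\label{inversion}
For $N \ge 1$,
\begin{equation}\label{R-p}
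R_N(\lambda) = \sum_{|I|=N} \frac{(-1)^{\ell-1} \, p_I}
{(\lambda - I_1) \prod_{j=1}^{\ell-1} (I_j + I_{j+1})}
\end{equation}
and
\begin{equation}\label{H-p}
\frac{H_N}{N} = \sum_{|I|=N}
\frac{(-1)^{\ell-1} \, p_I}{\prod_{j=1}^{\ell-1} (I_j + I_{j+1})}.
\end{equation}
\end{prop}

\begin{proof}
Let $1 \le a \le N$. The terms of \eqref{R-H} which can be singular at
$\lambda = a$ are those with $I = (J,K)$, where $|J| = a$ and $|K| = N-a$
($K$ is empty if $a = N$). The partial sums of such an $I$ are the partial
sums of $J$, followed by the numbers $a + \tau$, where $\tau$ runs through
the partial sums of $K$. At $\lambda = a$, the factor of the denominator
which belongs to $a + \tau$ is
$$
(a+\tau)\big(a - (a+\tau)\big) = \tau(-a-\tau).
$$
This is the factor which belongs to $\tau$ in $R_{N-a}(-a)$. Summing over
$J$ and $K$, we get
\begin{equation}\label{factor}
\Res_{\lambda=a} R_N(\lambda) = p_a \, R_{N-a}(-a).
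\end{equation}
The partial fraction expansion of $R_N$ is therefore
$$
R_N(\lambda) = \sum_{a=1}^N \frac{p_a \, R_{N-a}(-a)}{\lambda - a}.
$$
This gives \eqref{R-p} by induction on $N$, with $a = I_1$.

Now multiply \eqref{R-H} and \eqref{R-p} by $\lambda$ and let $\lambda \to
\infty$. In \eqref{R-H} only the term $I = (N)$ survives, and its limit is
$H_N/N$. This proves \eqref{H-p}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{GJMS-operators as residues}\label{GJMS}

From now on, we use the variable $s = r^2/4 = -\rho/2$. The letter $\psi$
denotes a smooth function of $s$ and of the point of $M$, defined near
$s = 0$. The letter $f$ denotes a smooth function on $M$. We set
\begin{equation}\label{L-def}
L_\lambda \st s \partial_s^2 + (1-\lambda) \partial_s + \D(r).
\end{equation}

\subsection{The conjugated ambient Laplacian}

The following identity is due to Fefferman and Graham \cite{FG-J}. We
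include a proof, which leads directly to the form \eqref{D-def} of $\D(r)$.

\begin{lemm}\label{conj}
The family $\D(r)$ is smooth in $s$ up to $s=0$. We have $L_{n/2}(w) = 0$
and, for all real $\lambda$,
\begin{equation}\label{L-conj}
w \, \tilde{\Delta} \big( w^{-1} t^{\lambda-\f} \psi \big)
= t^{\lambda-2-\f} L_\lambda(\psi).
\end{equation}
\end{lemm}

\begin{proof}
Let $G$ be a metric of any signature with volume density $w^2 \nu$, and let
$A = \dv_\nu \circ \grad_G$. Since $\Delta_G = w^{-2} \dv_\nu \circ \, w^2
\grad_G$, we have
\begin{equation}\label{ground}
w \, \Delta_G (w^{-1} u) = w^{-1} \dv_\nu (w \grad_G u - u \grad_G w)
= A(u) - \frac{A(w)}{w} \, u.
\end{equation}
We apply this to $g_+$ and to $\tilde{g}$, using the abbreviation
$$
A_\lambda = s \partial_s^2 + (1-\lambda) \partial_s - \delta(g_r^{-1} d).
$$

For $G = g_+$, we have $\nu = r^{-n-1} dr \, dvol(g)$ and
$$
A = r^2 \partial_r^2 - (n-1) r \partial_r - r^2 \delta(g_r^{-1} d)
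= r^2 A_{n/2}.
$$
For $u = 1$, the left-hand side of \eqref{ground} equals
$-\Delta_{g_+}(\log w) + |d \log w|^2_{g_+}$. Hence \eqref{D-def} reads
$\D(r) = -\delta(g_r^{-1} d) - A_{n/2}(w)/w$, that is,
\begin{equation}\label{L-A}
L_\lambda = A_\lambda - A_{n/2}(w)/w.
\end{equation}
This proves the first two assertions.

For $G = \tilde{g} = -4s \, dt^2 - 4t \, dt \, ds + t^2 g_r$, we have
$\nu = 2 t^{n+1} dt \, ds \, dvol(g)$ and
$$
\tilde{g}^{tt} = 0, \qquad \tilde{g}^{ts} = -\frac{1}{2t}, \qquad
\tilde{g}^{ss} = \frac{s}{t^2}.
$$
Therefore
$$
A = t^{-2} \left( s \partial_s^2 + \left(1 - \f - t \partial_t\right)
\partial_s - \delta(g_r^{-1} d) \right).
$$
Thus $A(t^{\lambda-\f} \psi) = t^{\lambda-2-\f} A_\lambda(\psi)$, and in
particular $A(w) = t^{-2} A_{n/2}(w)$. Now \eqref{ground} and \eqref{L-A}
give \eqref{L-conj}.
\end{proof}

We apply Section \ref{IF} to the differential operators $H_j$ on $M$ given
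by the Taylor series
\begin{equation}\label{H-def}
\D(r) \sim \sum_{j \ge 1} H_j \, s^{j-1}.
\end{equation}

\subsection{Powers of the ambient Laplacian}

Fix $N \ge 1$ and put
$$
\Lambda(\psi) \st L_{2-N} L_{4-N} \cdots L_{N-2} (\psi) \big|_{s=0}.
$$
There are $N-1$ factors, so $\Lambda(\psi) = \psi|_{s=0}$ if $N = 1$. Since
$w = 1$ at $s = 0$, iteration of \eqref{L-conj} turns the definition
\eqref{P-def}, with $\tilde{f} = \psi/w$, into
\begin{equation}\label{P-L}
P_{2N}(\psi|_{s=0}) = \Lambda(L_N \psi).
\end{equation}
The independence of \eqref{P-def} of the extension is the statement
\begin{equation}\label{tangential}
\Lambda(L_N (s \psi)) = 0 \quad \text{for all } \psi.
\end{equation}
For completeness, we recall the argument of \cite{GJMS} in our notation. By
\eqref{L-def}, we have $L_\lambda \circ s = s \circ L_{\lambda-2} +
(1-\lambda)$. Moving $s$ to the left through all $N$ factors gives
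$$
L_{2-N} \cdots L_N \circ s = s \circ L_{-N} \cdots L_{N-2}
+ c \, L_{2-N} \cdots L_{N-2}
$$
with $c = (1-N) + (3-N) + \cdots + (N-1) = 0$. This proves
\eqref{tangential}.

The point is that \eqref{tangential} determines $\Lambda$, so that the
product which defines $\Lambda$ never has to be expanded.

\begin{lemm}\label{key}
If $\psi$ has the Taylor series $\sum_{a \ge 1} f_a s^{a-1}$, then
$$
\Lambda(\psi) = (N\!-\!1)!^2 \sum_{a=1}^N R_{N-a}(N) (f_a).
$$
\end{lemm}

\begin{proof}
For $k \ge 1$ and smooth $\phi$, we have
$L_\lambda(s^k \phi) = k(k-\lambda) s^{k-1} \phi + O(s^k)$. Thus each of
the $N-1$ factors of $\Lambda$ lowers the order of vanishing by at most
one, and $\Lambda$ annihilates $O(s^N)$. It remains to show that the
operators
$$
\Lambda_k(f) \st \Lambda(s^{N-1-k} f), \qquad 0 \le k \le N-1,
$$
satisfy $\Lambda_k = (N\!-\!1)!^2 R_k(N)$.

In $\Lambda(s^{N-1} f)$, the factor $L_{N-2j}$ acts on a function which is
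$O(s^{N-j})$ and multiplies its leading coefficient by $j(N-j)$. Hence
$$
\Lambda_0 = \prod_{j=1}^{N-1} j(N-j) = (N\!-\!1)!^2.
$$
For $1 \le k \le N-1$, \eqref{L-def} and \eqref{H-def} give
$$
L_N(s^{N-k} f) = -k(N-k) \, s^{N-1-k} f
+ \sum_{j=1}^k s^{N-1-(k-j)} H_j(f) + O(s^N).
$$
By \eqref{tangential}, $\Lambda$ annihilates the left-hand side. Therefore
$$
k(N-k) \Lambda_k = \sum_{j=1}^k \Lambda_{k-j} H_j.
$$
This is the recursion \eqref{R-rec} at $\lambda = N$. Since $k(N-k) \ne 0$,
the claim follows by induction on $k$.
\end{proof}

\subsection{Proof of Theorem \ref{main-P}}

In \eqref{P-L}, take $\psi = f$ independent of $s$. Then $L_N(f)$ has the
Taylor series $\sum_a H_a(f) s^{a-1}$. Lemma \ref{key} and the recursion
\eqref{R-rec} for $k = N$ yield
\begin{equation}\label{P-res}
P_{2N} = (N\!-\!1)!^2 \sum_{a=1}^N R_{N-a}(N) H_a = N!\,(N\!-\!1)! \, p_N.
\end{equation}
If $N$ is admissible, so is every $a \le N$. We may thus substitute $p_a =
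P_{2a}/(a!\,(a\!-\!1)!)$ in \eqref{H-p}. After multiplication by
$N!\,(N\!-\!1)!$, the coefficients are those of \eqref{m-def}:
\begin{equation}\label{H-M}
(N\!-\!1)!^2 H_N = \sum_{|I|=N} m_I P_{2I} = \M_{2N}.
\end{equation}
By \eqref{H-def}, this is \eqref{M-GF}. Next, we substitute $H_a =
\M_{2a}/(a\!-\!1)!^2$ in \eqref{p-def}. After multiplication by
$N!\,(N\!-\!1)!$, the coefficients are those of \eqref{n-def}, and we
obtain \eqref{P-ex}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The formulas for $Q$-curvature}\label{Q}

\begin{proof}[Proof of Theorem \ref{main-Q}]
As in \cite[Section 2]{FG-J}, we first show that
\begin{equation}\label{Q-L}
(-1)^N Q_{2N} = \Lambda(\partial_s w).
\end{equation}
Since $L_{n/2}(w) = 0$, we have $L_\lambda(w) = (\f - \lambda) \partial_s
w$. For $2N \ne n$, \eqref{Q-L} therefore follows from \eqref{Q-def} and
\eqref{P-L} with $\psi = w$. For $2N = n$, we take $\psi = w$ in
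\eqref{L-conj} and differentiate in $\lambda$ at $\lambda = \f$. This gives
$w \tilde{\Delta}(\log t) = -t^{-2} \partial_s w$. Applying \eqref{L-conj}
another $N-1$ times turns \eqref{Q-crit} into \eqref{Q-L}.

The Taylor series of $\partial_s w$ is $\sum_{a \ge 1} f_a s^{a-1}$ with
$f_a = a \, 2^{2a} w_{2a}$. By Lemma \ref{key},
\begin{equation}\label{Q-R}
(-1)^N Q_{2N} = (N\!-\!1)!^2 \sum_{a=1}^N R_{N-a}(N)(f_a).
\end{equation}
But \eqref{R-H}, \eqref{H-M} and \eqref{n-def} show that
$$
(N\!-\!1)!^2 R_{N-a}(N) = (a\!-\!1)!^2 \sum_{|I|=N-a} n_{(I,a)} \M_{2I}.
$$
This proves \eqref{Q-ex}.

To prove \eqref{Q-rec}, we apply Section \ref{IF} to the endomorphisms
$$
\hat{H}_a = \begin{pmatrix} H_a & f_a \\ 0 & 0 \end{pmatrix}
$$
of $C^\infty(M) \oplus \mathbb{R}$. Let $\hat{p}_N$ be the corresponding
residues \eqref{p-def}. The product $\hat{H}_I \hat{H}_a$ has the first row
$(H_I H_a, \, H_I(f_a))$, and its second row vanishes. Hence \eqref{P-res}
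and \eqref{Q-R} together state that
$$
N!\,(N\!-\!1)! \, \hat{p}_N =
\begin{pmatrix} P_{2N} & (-1)^N Q_{2N} \\ 0 & 0 \end{pmatrix}.
$$
Multiply the identity \eqref{H-p} for $\hat{H}_N$ by $N!\,(N\!-\!1)!$. Its
upper right entry is
$$
(N\!-\!1)!^2 f_N = \sum_{|I|+a=N} m_{(I,a)} (-1)^a P_{2I}(Q_{2a}),
$$
which is \eqref{Q-rec}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Further results and comments}\label{further}

\subsection{The case $N = 3$}

The two expressions \eqref{R-H} and \eqref{R-p} for $12 R_3(\lambda)$ give
the identity
\begin{multline*}
\frac{1}{\lambda-3} \left( \M_6 + \frac{4 \M_2 \M_4}{\lambda-1}
+ \frac{2 \M_4 \M_2}{\lambda-2}
+ \frac{2 \M_2^3}{(\lambda-1)(\lambda-2)} \right) \\
= \frac{P_6}{\lambda-3} - \frac{2 P_4 P_2}{\lambda-2}
+ \frac{3 P_2^3 - 2 P_2 P_4}{\lambda-1}.
\end{multline*}
Its residue at $\lambda = 3$ and its leading term at infinity are,
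respectively,
\begin{align*}
P_6 & = \M_6 + 2 \M_2 \M_4 + 2 \M_4 \M_2 + \M_2^3, \\
\M_6 & = P_6 - 2 P_2 P_4 - 2 P_4 P_2 + 3 P_2^3.
\end{align*}

\subsection{The polynomials $\pi_{2N}(\lambda)$}

Let $x = \lambda + \f - N$ and $b_N(x) = x(x-1) \cdots (x-N+1)$. In
\cite[Section 11.5]{J-ex}, Juhl asks for a description of the polynomials
$$
\pi_{2N}(\lambda) = \frac{1}{(N\!-\!1)!} \sum_{|I|=N}
\frac{b_N(x)}{x - N + I_1} \, m_I P_{2I}
$$
in terms of $\M_2,\dots,\M_{2N}$. By \eqref{R-p} and \eqref{P-res}, we have
$\pi_{2N}(\lambda) = -N! \, b_N(x) R_N(N-x)$. Thus \eqref{R-H} and
\eqref{H-M} give
$$
\pi_{2N}(\lambda) = N! \sum_{|I|=N}
\frac{(-1)^{\ell-1} \, b_N(x)}
{\prod_{j=1}^\ell (I_j\!-\!1)!^2 \, \sigma_j \, (x - N + \sigma_j)}
\, \M_{2I}.
$$
The coefficient of $\M_{2I}$ is a polynomial of degree $N - \ell$. It
follows that the coefficient of $x^{N-k}$ in $\pi_{2N}(\lambda)$ is a
differential operator of order at most $2k$. For $k = 1, 2$, this was shown
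in \cite{J-ex}.

\subsection{The role of the hypotheses}

The calculations in Sections \ref{GJMS} and \ref{Q} use neither the
signature of $g$ nor the Einstein condition. The latter only ensures that
\eqref{P-def} defines natural and conformally covariant operators. Hence,
as in \cite{FG-J}, the results hold in every signature. They also hold for
all $N$ if $g$ is Einstein and $g_r = g - r^2 \Rho + r^4 \Rho^2/4$.

\subsection{Relation to inverse scattering}\label{scatter}

The recursion \eqref{R-rec} says that the formal series $y(z) =
e^{-\lambda z/2} \sum_{k \ge 0} R_k(\lambda) e^{kz}$ solves the
Schr\"odinger equation
$$
y'' + y V = \frac{\lambda^2}{4} \, y, \qquad
V(z) = \sum_{j \ge 1} H_j e^{jz}.
$$
For scalar coefficients and imaginary $z$, these are the potentials studied
by Gasymov \cite{Gas}, who recovered $V$ from constants which play the role
of the $p_N$. In this language, the normalized GJMS-operators are the
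spectral data of the operator-valued potential $s \D(r)$, with $s = e^z$.
The coefficients $n_I$ solve the direct problem, and the coefficients $m_I$
solve the inverse problem.

\begin{thebibliography}{99}

\bibitem{B} T.~Branson, \emph{Sharp inequalities, the functional
determinant, and the complementary series}, Trans. Amer. Math. Soc.
\textbf{347} (1995), 3671--3742.

\bibitem{CY} S.~Chern and Z.~Yan, \emph{Juhl type formulas for curved
Ovsienko--Redou operators}, arXiv:2407.12280.

\bibitem{FG-book} C.~Fefferman and C.~R.~Graham, \emph{The Ambient Metric},
Annals of Mathematics Studies 178, Princeton University Press, 2012.

\bibitem{FG-J} C.~Fefferman and C.~R.~Graham, \emph{Juhl's formulae for
GJMS operators and $Q$-curvatures}, J. Amer. Math. Soc. \textbf{26} (2013),
1191--1207. arXiv:1203.0360.

\bibitem{FH} C.~Fefferman and K.~Hirachi, \emph{Ambient metric construction
of $Q$-curvature in conformal and CR geometries}, Math. Res. Lett.
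\textbf{10} (2003), 819--831.

\bibitem{Gas} M.~G.~Gasymov, \emph{Spectral analysis of a class of
second-order non-self-adjoint differential operators}, Funct. Anal. Appl.
\textbf{14} (1980), 11--15.

\bibitem{GJMS} C.~R.~Graham, R.~Jenne, L.~J.~Mason and G.~A.~J.~Sparling,
\emph{Conformally invariant powers of the Laplacian. I. Existence},
J. London Math. Soc. (2) \textbf{46} (1992), 557--565.

\bibitem{GZ} C.~R.~Graham and M.~Zworski, \emph{Scattering matrix in
conformal geometry}, Invent. Math. \textbf{152} (2003), 89--118.

\bibitem{J-book} A.~Juhl, \emph{Families of Conformally Covariant
Differential Operators, $Q$-Curvature and Holography}, Progress in
Mathematics 275, Birkh\"auser, 2009.

\bibitem{J-ex} A.~Juhl, \emph{Explicit formulas for GJMS-operators and
$Q$-curvatures}, Geom. Funct. Anal. \textbf{23} (2013), 1278--1370.
arXiv:1108.0273.

\bibitem{J-rec} A.~Juhl, \emph{On the recursive structure of Branson's
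$Q$-curvature}, Math. Res. Lett. \textbf{21} (2014), 495--507.
arXiv:1004.1784.

\end{thebibliography}

\end{document}
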